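\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Exact criteria for extinction and for Yaglom's limit law\\ in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary branching process $(Z_n)_{n\ge0}$ in a varying environment we show that the second moment method, applied to the best truncation of the offspring numbers, gives the survival probability up to a factor 4, and that this factor is optimal. This yields a necessary and sufficient condition for a.s.\ extinction without any moment or regularity assumption. Assuming only finite means, we then characterize the a.s.\ extinct processes for which $Z_n/\E[Z_n\mid Z_n>0]$, given $Z_n>0$, converges to the exponential distribution or to one of Slack's distributions. For processes which are regular in the sense of Kersting we obtain a Lindeberg-Feller theorem. Without regularity, Lindeberg's condition becomes sufficient after a logarithmic correction, which is sharp.
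\end{abstract}

\section{Introduction and main results}

When does a branching process with time-dependent reproduction die out, and when is its size, conditioned on survival, asymptotically exponential? Kersting \cite{Ke} answered both questions for processes whose offspring distributions obey uniform second moment conditions. Here we give necessary and sufficient conditions without these restrictions.

Let $Y_1,Y_2,\ldots$ be random variables with values in $\mathbb N_0$ and generating functions $f_1,f_2,\ldots$, where $\Pp(Y_n\ge1)>0$ for all $n$. With independent variables $Y_{ni}$ distributed as $Y_n$, the {\em branching process in a varying environment} (BPVE) is given by
\[ Z_0:=1\ ,\qquad Z_n:=\sum_{i=1}^{Z_{n-1}}Y_{ni}\ . \]
We write $\Pp_k$ and $\E_k$ if the process is started with one individual in generation $k$, and we set
\[ \pi_{k,n}:=\Pp_k(Z_n>0)\ ,\quad \pi_{k,\infty}:=\lim_{n\to\infty}\pi_{k,n}\ ,\quad q:=1-\pi_{0,\infty}\ . \]
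If the means $m_n:=\E[Y_n]$ are finite, let $\mu_0:=1$, $\mu_n:=m_1\cdots m_n$ and
\[ \nu_n:=\frac{\E[Y_n(Y_n-1)]}{m_n^2}\ ,\quad \rho_n:=\frac{\mathbf{Var}[Y_n]}{m_n^2}\ ,\quad S_n:=\sum_{k=1}^n\frac{\nu_k}{\mu_{k-1}}\ . \]

In \cite{Ke} a BPVE with finite means is called {\em regular} if, for some $c<\infty$ and all $n$,
\begin{equation}\tag{A}\label{A}
\E[Y_n^2;Y_n\ge2]\le c\,\E[Y_n;Y_n\ge2]\,\E[Y_n\mid Y_n\ge1]\ .
\end{equation}
By \cite[Theorem 1]{Ke}, a regular BPVE has $q=1$ exactly when $\sum_k\rho_k/\mu_{k-1}=\infty$. The limit law \cite[Theorem 4]{Ke} needs the stronger assumption that for each $\eps>0$ there is a $c_\eps<\infty$ with
\begin{equation}\tag{B}\label{B}
\E[Y_n^2;Y_n>c_\eps(1+m_n)]\le\eps\,\E[Y_n^2;Y_n\ge2]\quad\text{for all }n\ .
\end{equation}
If \eqref{B} holds, $S_n\to\infty$ and $\mu_nS_n\to\infty$, then it gives
\begin{equation}\label{KY}
\Pp(Z_n>0)\sim\frac2{S_n}\quad\text{and}\quad \Pp\Big(\frac{2Z_n}{\mu_nS_n}>z\ \Big|\ Z_n>0\Big)\to e^{-z}\ ,\ z>0\ .
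\end{equation}

The extinction criterion is false in general. If $Y_n=1+2^n$ with probability $2^{-n}$ and $Y_n=1$ otherwise, then the series diverges although $q=0$. Our first theorem says that every failure of the criterion can be repaired by truncation. For a sequence $K=(K_1,K_2,\ldots)$ of positive integers, a superscript $K$ refers to the BPVE with offspring variables $Y_n\wedge K_n:=\min(Y_n,K_n)$. For $0\le k<n\le\infty$ let
\[ R_{k,n}:=\inf_K\Big(1+\mu_k^K\sum_{j=k+1}^n\frac{\rho_j^K}{\mu_{j-1}^K}\Big)\ . \]

\paragraph{Theorem 1.} {\em For every BPVE, with finite or infinite means, and all $0\le k<n\le\infty$,
\[ \frac1{R_{k,n}}\le\pi_{k,n}\le\frac4{R_{k,n}}\ . \]
In particular, $q=1$ if and only if $\sum_{k\ge1}\rho_k^K/\mu_{k-1}^K=\infty$ for every sequence $K$.}

\bigskip\noindent
Thus every BPVE which can survive contains a truncated process whose normalized population size is bounded in $\mathcal L^2$. The lower bound is the usual second moment inequality, and it is attained if all $Y_n\le1$. The content of the theorem is the upper bound. Its constant cannot be lowered, even for ordinary Galton-Watson processes (Example 1).

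From now on we assume $m_n<\infty$ for all $n$. Let $\hat Y_n$ have the size-biased distribution $\Pp(\hat Y_n=y)=y\,\Pp(Y_n=y)/m_n$, and put
\[ \xi_n:=\frac{\hat Y_n-1}{\mu_n}\ ,\qquad\text{so that}\qquad \E[\xi_n]=\frac{\nu_n}{\mu_{n-1}}\ . \]
For a large class of processes the optimization over $K$ can be avoided. We call a BPVE {\em weakly regular} if there are $0<\beta\le1$ and $c<\infty$ such that for all $n$ and all $1\le z\le z'$
\begin{equation}\tag{A$_\beta$}\label{Ab}
\Phi_n(z')\le c\,\Phi_n(z)\ ,\qquad\text{where}\quad \Phi_n(z):=\frac{\E[Y_n((Y_n-1)\wedge z)]}{z^{1-\beta}\,\E[Y_n\wedge z]^\beta}\ .
\end{equation}
For $\beta=1$ this is equivalent to \eqref{A}, see Lemma 3. For $\beta<1$ the variances may be infinite. Let $W$ be the a.s.\ limit of the martingale $W_n:=Z_n/\mu_n$.

\paragraph{Theorem 2.} {\em For a weakly regular BPVE the following conditions are equivalent:
\begin{enumerate}
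\item[\em(i)] $q<1$,
\item[\em(ii)] $\inf_n\mu_n>0$ and $\sum_{k\ge1}\E[\xi_k\wedge1]<\infty$,
\item[\em(iii)] $\E[W]=1$ and $\Pp(W=0)=q$.
\end{enumerate}}

\noindent
It is known that (ii) is equivalent to $\E[W]=1$ for all BPVEs with finite means (Iyer \cite{Iy}). What Theorem 2 adds is the link to survival.

We turn to conditional limit laws. Fix $0<\theta\le1$ and let $X_\theta$ have the Laplace transform
\[ \E[e^{-\lambda X_\theta}]=1-(1+\lambda^{-\theta})^{-1/\theta}\ ,\quad\lambda>0\ . \]
These distributions have mean 1. They are the limits in Slack's theorem \cite{Sl} on critical Galton-Watson processes, and $X_1$ is standard exponential. For $0\le s<1$ and $r>0$ define
\[ \varphi_{k,\theta}(s):=\frac1{(1-f_k(s))^\theta}-\frac1{(m_k(1-s))^\theta}\ ,\qquad
h_{k,\theta}(r):=\frac1{\mu_{k-1}^\theta}\,\varphi_{k,\theta}\Big(\Big(1-\frac1{\mu_kr}\Big)^+\Big)\ . \]
The function $\varphi_{k,1}$ is the {\em shape function} of \cite{Ke}. By a {\em norming sequence} we mean numbers $x_n\ge0$ with $x_0=0$ and $x_n\to\infty$. Our basic condition is
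\begin{equation}\tag{L}\label{L}
\sum_{k=1}^nh_{k,\theta}(tx_n)\sim x_n^\theta\quad\text{as }n\to\infty\ ,\text{ for every }t>0\ .
\end{equation}
It contains no compositions of generating functions: each summand depends only on $f_k$ and the means.

\paragraph{Theorem 3.} {\em For any BPVE with finite means and any norming sequence $(x_n)$ the following conditions are equivalent:
\begin{enumerate}
\item[\em(i)] $x_n\Pp(Z_n>z\mu_nx_n)\to\Pp(X_\theta>z)$ at all continuity points $z>0$ of the limit,
\item[\em(ii)] $\mu_nx_n\to\infty$, and \eqref{L} holds.
\end{enumerate}}

\noindent
This does not yet determine $\Pp(Z_n>0)$, since the process might survive with a population of size $o(\mu_nx_n)$. Two conditions exclude this. The first concerns a single generation:
\begin{equation}\tag{J}\label{J}
x_n^\theta\sim x_{n-1}^\theta+\big(\mu_{n-1}\Pp(Y_n\ge1)\big)^{-\theta}\quad\text{as }n\to\infty\ .
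\end{equation}
The second plays the role of Grey's condition \cite{Gr} for continuous state processes. It requires that for each $0<\eps<1$ there is a $\gamma>0$ such that, for all large $n$,
\begin{equation}\tag{G}\label{G}
R_{k,n}\ge\gamma\mu_kx_n\quad\text{whenever }0\le k<n\text{ and }x_k\le(1-\eps)x_n\ .
\end{equation}

\paragraph{Theorem 4.} {\em For any BPVE with finite means the following conditions are equivalent:
\begin{enumerate}
\item[\em(i)] $q=1$, and $Z_n/\E[Z_n\mid Z_n>0]$, given $Z_n>0$, converges in distribution to $X_\theta$,
\item[\em(ii)] some norming sequence with $\mu_nx_n\to\infty$ satisfies \eqref{L}, \eqref{J} and \eqref{G}.
\end{enumerate}
In this case the norming sequences in {\em(ii)} are exactly those with $\Pp(Z_n>0)\sim1/x_n$. Condition \eqref{J} may be omitted if $x_n\sim x_{n-1}$.

If the BPVE is weakly regular, then \eqref{G} may be omitted, and a further equivalent condition is
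\begin{enumerate}
\item[\em(iii)] $q=1$, and for some numbers $b_n>0$ the variables $Z_n/b_n$, given $Z_n>0$, converge in distribution to $X_\theta$.
\end{enumerate}}

\paragraph{Remark 1: The norming is explicit.} The function $x^{-\theta}(\mu_n^{-\theta}+\sum_{k\le n}h_{k,\theta}(x))$ is continuous and strictly decreasing from $\infty$ to $0$, see \eqref{h} below. If \eqref{L} holds and $\mu_nx_n\to\infty$, then its value at $tx_n$ tends to $t^{-\theta}$. Hence $x_n$ is asymptotic to the unique positive solution of
\[ x^\theta=\mu_n^{-\theta}+\sum_{k=1}^nh_{k,\theta}(x)\ , \]
and only this one sequence has to be tested in (ii). \qed

\bigskip\noindent
In the exponential case, if no single generation dominates, \eqref{L} takes the form of the classical condition for a weak law of large numbers for the $\xi_k$.

\paragraph{Proposition 1.} {\em Let $\theta=1$ and let $(x_n)$ be a norming sequence with $\mu_nx_n\to\infty$. Then \eqref{L} and $x_n\sim x_{n-1}$ hold together if and only if}
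\begin{equation}\tag{L$'$}\label{Lp}
\sum_{k=1}^n\E[\xi_k\wedge tx_n]\sim2x_n\quad\text{for every }t>0\ .
\end{equation}

\noindent
For finite variances we introduce the Lindeberg ratio
\[ \Lambda_n(z):=\frac1{S_n}\sum_{k=1}^n\E[\xi_k;\xi_k>z]=\frac1{S_n}\sum_{k=1}^n\frac{\E[Y_k(Y_k-1);Y_k-1>z\mu_k]}{m_k\mu_k}\ . \]

\paragraph{Corollary 1.} {\em Let all $\nu_n$ be finite, $S_n\to\infty$ and $\mu_nS_n\to\infty$.
\begin{enumerate}
\item[\em(i)] For a weakly regular BPVE, \eqref{KY} and $S_n\sim S_{n-1}$ hold together if and only if $\Lambda_n(\eps S_n)\to0$ for every $\eps>0$.
\item[\em(ii)] For an arbitrary BPVE, \eqref{KY} holds if $\Lambda_n\big(\eps S_n/\log(\mu_nS_n)\big)\to0$ for every $\eps>0$.
\end{enumerate}}

\noindent
Part (i) contains the case \eqref{B}. Indeed, $\min_{0\le k\le n}\mu_kS_n\to\infty$, and therefore $\mu_kS_n/(1+m_k)=S_n/(\mu_k^{-1}+\mu_{k-1}^{-1})\to\infty$ uniformly in $1\le k\le n$. As $\E[Y_k^2;Y_k\ge2]\le2\E[Y_k(Y_k-1)]$, assumption \eqref{B} gives $\Lambda_n(\eps S_n)\to0$. In part (ii) the logarithm cannot be replaced by anything of smaller order (Example 2). The examples also show that \eqref{B} cannot simply be replaced by \eqref{A} in \cite[Theorem 4]{Ke}, and that neither \eqref{J} nor \eqref{G} is redundant. For processes which are not weakly regular, we do not treat conditional limits under normings essentially different from the conditional mean.

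The proofs are analytic. Theorem 1 rests on an inequality for a single generating function, in which the truncation level is adapted to the survival probability of the children. Theorems 3 and 4 rest on a comparison between the composition of certain monotone maps and the sum of their increments. It uses no derivatives, works in both directions, and treats all $\theta$ at once.

We close with the relation to earlier work. Second moment criteria for extinction are due to Agresti \cite{Ag}, Lyons \cite{Ly} and Kersting \cite{Ke}, and Pemantle \cite{Pe} studied their failure for infinite variance. Theorem 1 is modelled on Lyons' two-sided capacity estimate for percolation on a fixed tree \cite{Ly}. Truncation was used by D'Souza \cite{Ds} and Iyer \cite{Iy} to decide whether a given sequence describes the growth of the process. This is a different question from survival, since a surviving process need not have a deterministic order of growth. The variables $\xi_k$ come from the spine method \cite{LPP} and appear in \cite{Iy}; the sufficiency part of the criterion for $\E[W]=1$ goes back to Goettge \cite{Go}. The identity $\Pp(W=0)=q$ was proved under \eqref{A} in \cite{Ke}, and for uniformly supercritical processes under a domination assumption in \cite{DB}.

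Sufficient conditions for \eqref{KY} were given by Jagers \cite{Ja}, Bhattacharya and Perlman \cite{BP} and Kersting \cite{Ke}. A probabilistic proof and rates of convergence under third moment conditions are in \cite{CP,CJP}. Xia and Zhang \cite{XZ} prove a local limit theorem without \eqref{A}, for $\mu_n$ bounded away from 0 and $\infty$ and under a uniform tail condition. Closest to Corollary 1 is the work of Boenkost, Foutel-Rodier and Schertzer \cite{BFS}, who also treat triangular arrays and genealogies, which we do not. For a single environment their assumptions keep $\mu_n$ bounded away from 0 and $\infty$, and their survival estimate needs a Lindeberg condition at level $\sqrt{S_n}$, while level $S_n$ suffices for their other arguments. By Corollary 1 and Example 2 the correct level in this situation is $S_n/\log S_n$. The implication (ii) $\Rightarrow$ (i) of Theorem 3 is related to the scaling limits for large initial populations in \cite{BS}. Explicitly solvable environments built on powers $(1-f)^{-\theta}$ were studied by Sagitov and Zhumayev \cite{SZ}. Finally, the expansion of an iterated generating function into a sum of shape functions is taken from \cite{Ji,GK,Ke}.

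Section 2 presents the examples. Section 3 provides the estimates for generating functions and their compositions, and the results stated above are proved in Section 4.

\section{Examples}

\paragraph{Example 1: The constant 4.} Let $0<\delta<1$ and $N\ge2$, and let all $Y_n$ take the values $0,1,N$ with probabilities $\delta-\delta^2$, $1-\delta$, $\delta^2$. The number $1-q$ is the largest solution in $[0,1]$ of $\pi=\delta(1-(1-\pi)^N)$, so it tends to $\delta$ as $N\to\infty$. We claim that
\[ \delta^2R_{0,\infty}\ge v:=\frac{4\delta(1-\delta)}{1+4\delta} \]
for every $N$. Then $(1-q)R_{0,\infty}$ comes arbitrarily close to 4.

Take any $K$, without loss of generality with $K_k\le N$, and put $V_k:=\delta^2(1+\mu_k^K\sum_{j>k}\rho_j^K/\mu_{j-1}^K)\ge\delta^2$. Suppose that $V_0<v$. We have $V_{k-1}=V_k/m_k^K+\delta^2\nu_k^K$. With $z:=\delta^2K_k$ and $m:=m_k^K=1+z-\delta$ this reads
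\[ V_k-V_{k-1}=(z-\delta)V_{k-1}-\frac{z(z-\delta^2)}m\ . \]
The right-hand side is negative if $0<V_{k-1}<v$. This is clear for $z\le\delta$. For $z>\delta$ it follows from $m(z-\delta)\le z^2/(4\delta)+z^2$ and $z(z-\delta^2)\ge(1-\delta)z^2$. Since $z$ takes finitely many values, the right-hand side is bounded away from 0 for $V_{k-1}\in[\delta^2,V_0]$. So $V_k$ eventually falls below $\delta^2$, a contradiction. \qed

\paragraph{Example 2: The logarithmic threshold.} For integers $1\le N_n=o(n)$ let $Y_n$ take the values $0,1,N_n+1$ with probabilities
\[ \frac1{N_n+1}\ ,\quad1-\frac1{N_n}\ ,\quad\frac1{N_n(N_n+1)}\ . \]
Then $Y_n$ has mean and variance 1, $S_n=n$ and $\xi_n\le N_n$. Lindeberg's condition $\Lambda_n(\eps n)\to0$ holds, and so does \eqref{Lp} with $x_n=n/2$. Hence \eqref{L} and \eqref{J} hold, and $\frac n2\Pp(Z_n>zn/2)\to e^{-z}$ for $z>0$. If $N_n=o(n/\log n)$, then Corollary 1 (ii) gives \eqref{KY}.

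Now let $N_n\sim an/\log n$ with any $a>0$. For $k=\lfloor(1-\eps)n\rfloor$ the truncation $K=(1,1,\ldots)$ yields
\[ R_{k,n}\le\prod_{j=k+1}^n\Big(1+\frac1{N_j}\Big)=n^{|\log(1-\eps)|/a+o(1)}\ , \]
which is $o(n)$ for small $\eps$. Thus \eqref{G} fails. By Theorem 4 and Remark 1, statement (i) of Theorem 4 is false, and consequently $\limsup_nn\Pp(Z_n>0)>2$. \qed

\paragraph{Example 3: Regular processes without \eqref{B}.} For integers $N_n\ge2$ let $Y_n$ take the values $1,2,N_n+1$ with probabilities
\[ \frac{N_n-1}{2N_n}\ ,\quad\frac14\ ,\quad\frac1{2N_n(N_n+1)}\ , \]
and the value 0 otherwise. Then $\mu_n=1$, $S_n=n$, and \eqref{A} holds with $c=4$. For $tx_n\ge1$ the sum in \eqref{Lp} equals
\[ \frac n2+\frac12\sum_{k=1}^n\Big(1\wedge\frac{tx_n}{N_k}\Big)\ . \]
If $N_n=o(n)$, we obtain \eqref{KY}. If $N_n/n\to\infty$, the limit is again exponential, but $x_n=n/4$ and $\Pp(Z_n>0)\sim4/S_n$.

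If $N_n=n+1$, then no norming gives an exponential limit. Otherwise \eqref{L} and \eqref{J} would hold. Here \eqref{J} means $x_n\sim x_{n-1}$, so \eqref{Lp} would follow. Any limit point $a$ of $x_n/n$ would lie in $[1/4,1/2]$ and satisfy $1+\int_0^1(1\wedge\frac{ta}s)\,ds=4a$ for all $t>0$, which is impossible. \qed

\paragraph{Example 4: Dominant generations.} Let $\Pp(Y_n\ge1)=2^{-n}$, $m_n=1$ and $\E[Y_n^2]=O(2^n)$. Then \eqref{A} holds. Suppose that $2^{-n}Y_n$, given $Y_n\ge1$, converges in distribution to a variable which is 0 with probability $1-p<1$, and otherwise exponential with mean $1/p$. Then $2^n(1-f_n(1-2^{-n}/t))\to1/(t+1/p)$, that is, $h_{n,1}(t2^n)\sim2^n/p$. Also $h_{n,1}\le\nu_n=O(2^n)$ by \eqref{Kbound} below. By dominated convergence \eqref{L} holds with $\theta=1$ and $x_n=2^{n+1}/p$. Condition \eqref{J} reads $2/p=1/p+1$. So the conditional limit is exponential if and only if $p=1$. \qed

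\paragraph{Example 5: Infinite variance.} Let $f$ be a generating function with
\[ 1-f(1-u)=mu\big(1-au^\theta+o(u^\theta)\big)\quad\text{as }u\to0\ , \]
where $m,a>0$ and $0<\theta<1$. For arbitrary $0<m_n\le m$ define $f_n$ by $1-f_n=(m_n/m)(1-f)$. Then $\varphi_{n,\theta}(1-u)=m_n^{-\theta}\chi(u)$, where $\chi$ is positive and continuous on $[0,1]$ and $\chi(0)=a\theta$. By Lemma 3 the process is weakly regular. Theorem 2 and Lemma 2 show that $q=1$ if and only if $\sum_k\mu_k^{-\theta}=\infty$. If in addition $\mu_n^{-\theta}=o(\sum_{k\le n}\mu_k^{-\theta})$, then $x_n:=(a\theta\sum_{k=1}^n\mu_k^{-\theta})^{1/\theta}$ satisfies $x_n\sim x_{n-1}$ and $\min_{k\le n}\mu_kx_n\to\infty$, and hence \eqref{L}. So $\Pp(Z_n>0)\sim1/x_n$, and the conditional limit is $X_\theta$. \qed

\section{Bounds for generating functions and their compositions}

Let $Y$ take values in $\mathbb N_0$ with $\Pp(Y\ge1)>0$, and put
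\[ g(u):=\E[1-(1-u)^Y]\ ,\quad0\le u\le1\ . \]
This function is increasing and concave, with $g(0)=0$.

\paragraph{Lemma 1.} {\em Let $0<u\le1$ and $K:=2\lfloor1/u\rfloor+1$. Let $m^K$ and $\nu^K$ be the mean and the normalized second factorial moment of $Y\wedge K$. Then}
\[ \frac1{g(u)}\ge\frac1{m^Ku}+\frac{\nu^K}4\ . \]

\begin{proof}
For $y\in\mathbb N_0$ put $z:=y\wedge K$, $a:=\lfloor z/2\rfloor$ and $b:=\lceil z/2\rceil$. Then $au\le1$, and
\[ (1-u)^y\ge(1-au)(1-bu)\ . \]
Indeed, if $y<K$, then $y=a+b$ and $bu\le1$, so we may multiply two Bernoulli inequalities. If $y\ge K$, then $bu>1$ and the right-hand side is not positive. Since $ab\ge z(z-1)/4$, we get $1-(1-u)^y\le uz-u^2z(z-1)/4$. Taking expectations,
\[ 0<g(u)\le m^Ku\Big(1-\frac{m^Ku\,\nu^K}4\Big)\ . \]
The claim follows from $1/(1-x)\ge1+x$ for $x<1$.
\end{proof}

Now let $m:=\E[Y]<\infty$, let $\hat Y$ be size-biased, and define $e(u):=1-g(u)/(mu)$ for $0<u\le1$. This function is continuous and non-decreasing, with $0\le e(u)<1$ and $e(0+)=0$. For $Y=Y_n$ we write $g_n$ and $e_n$.

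\paragraph{Lemma 2.} {\em For $0<u\le1$ we have
\begin{equation}\label{eint}
e(u)=\int_0^1\E\big[1-(1-uv)^{\hat Y-1}\big]\,dv
\end{equation}
and}
\[ \tfrac12\E[uY\wedge1]\le g(u)\le\E[uY\wedge1]\ ,\qquad
\tfrac14\E[u(\hat Y-1)\wedge1]\le e(u)\le\E[u(\hat Y-1)\wedge1]\ . \]

\begin{proof}
Integrating $g'(u)=m\E[(1-u)^{\hat Y-1}]$ gives \eqref{eint}. The bounds follow from
\[ \tfrac12(wy\wedge1)\le1-e^{-wy}\le1-(1-w)^y\le wy\wedge1\ ,\quad 0\le w\le1\ ,\ y\in\mathbb N_0\ , \]
and from $uvy\wedge1\ge v(uy\wedge1)$ for $0\le v\le1$.
\end{proof}

\paragraph{Lemma 3.} {\em Condition \eqref{Ab} holds if and only if there is a $c'<\infty$ such that
\begin{equation}\label{almost}
\varphi_{n,\beta}(s')\le c'\varphi_{n,\beta}(s)\quad\text{for all $n$ and }0\le s\le s'<1\ .
\end{equation}
Then $h_{n,\beta}(r')\le c'h_{n,\beta}(r)$ for $r\le r'$. For $\beta=1$ the condition is equivalent to \eqref{A}.}

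\begin{proof}
We have $\varphi_{n,\beta}(1-u)=g_n(u)^{-\beta}\big(1-(1-e_n(u))^\beta\big)$, and the last factor lies between $\beta e_n(u)$ and $e_n(u)$. Lemma 2 with $u=1/z$ gives
\[ \frac\beta4\,\Phi_n(z)\le m_n\,\varphi_{n,\beta}(1-1/z)\le2\Phi_n(z)\ ,\quad z\ge1\ . \]
This proves the first claim, and the second is immediate.

For $\beta=1$, taking $z=1$ and $z'\to\infty$ in \eqref{Ab} gives \eqref{A} with constant $2c$. For the converse we quote \cite[Lemmas 1 and 6]{Ke}: if $\nu_n<\infty$, then
\begin{equation}\label{Kbound}
\tfrac12\varphi_{n,1}(0)\le\varphi_{n,1}(s)\le\nu_n\ ,\quad0\le s<1\ ,
\end{equation}
and \eqref{A} implies $\nu_n\le C\varphi_{n,1}(0)$ with a constant $C$ independent of $n$. This yields \eqref{almost}.
\end{proof}

The next two lemmas are purely analytic. Let $\mathcal C$ be the set of functions $F:(0,\infty)\to[0,\infty)$ for which $F(y)/y$ is non-increasing and tends to 0 as $y\to\infty$. Let $(v_n)$ be a norming sequence. We say that an estimate holds {\em uniformly} if, for any fixed $0<a<b<\infty$, it holds as $n\to\infty$ uniformly in the indices $0\le k\le l\le n$ and in $av_n\le y\le bv_n$.

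\paragraph{Lemma 4.} {\em Let $0=F_0\le F_1\le\cdots$ be functions in $\mathcal C$ with $F_n(tv_n)\sim v_n$ for all $t>0$. Then $\max_{k\le n}v_k\sim v_n$, and $F_k(y)=v_k+o(v_n)$ uniformly.}

\begin{proof}
The functions $\tau\mapsto F_k(\tau v_k)/(\tau v_k)$ are non-increasing and converge pointwise to $1/\tau$. Therefore
\begin{equation}\label{mono}
\frac{F_k(\tau v_k)}{\tau v_k}\to\frac1{\tau_0}\quad\text{as }k\to\infty\text{ and }\tau\to\tau_0\in[0,\infty]\ .
\end{equation}
Take $k_n\le n$ and $t_n\in[a,b]$. Every subsequence has a further subsequence along which $t_n\to t$, $v_{k_n}/v_n\to\alpha\in[0,\infty]$, and $k_n$ is either constant or tends to infinity. Along it $F_{k_n}(t_nv_n)/v_n\to\alpha$. For constant $k_n$ this holds with $\alpha=0$ by the definition of $\mathcal C$, and otherwise it follows from \eqref{mono} with $\tau_0=t/\alpha$. Finally $\alpha\le1$, because $F_{k_n}(t_nv_n)\le F_n(t_nv_n)\sim v_n$. This proves both claims.
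\end{proof}

\paragraph{Lemma 5.} {\em Let $d_1,d_2,\ldots\in\mathcal C$ be such that the maps $T_k(y):=y+d_k(y)$ are non-decreasing. Put $T_{k,l}:=T_{k+1}\circ\cdots\circ T_l$, with $T_{k,k}$ the identity. Then the conditions
\begin{enumerate}
\item[\em(a)] $\sum_{k=1}^nd_k(tv_n)\sim v_n$ for all $t>0$,
\item[\em(b)] $T_{0,n}(tv_n)\sim(1+t)v_n$ for all $t>0$
\end{enumerate}
are equivalent. They imply that, uniformly,}
\begin{equation}\label{shift}
T_{k,l}(y)=y+v_l-v_k+o(v_n)\ .
\end{equation}

\begin{proof}
(i) {\em A comparison.} Let $H_{k,l}:=\sum_{j=k+1}^ld_j$ and $D_{k,l}(y):=T_{k,l}(y)-y$. Write $y':=T_{k,l}(y)$ and $y_j:=T_{j,l}(y)$, so that $y\le y_j\le y'$ for $k\le j\le l$. Then
\begin{equation}\label{expo}
\frac{T_{k,l}(y)}y=\prod_{j=k+1}^l\Big(1+\frac{d_j(y_j)}{y_j}\Big)\le\exp\Big(\frac{H_{k,l}(y)}y\Big)\ .
\end{equation}
Each factor is non-increasing in $y$, so $D_{k,l}\in\mathcal C$. From $D_{k,l}(y)=\sum_jd_j(y_j)$ and $d_j\in\mathcal C$ we get
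\begin{equation}\label{comp}
\frac y{y'}H_{k,l}(y')\le D_{k,l}(y)\le\frac{y'}yH_{k,l}(y)\ .
\end{equation}

Under (a) we apply Lemma 4 to $F_n:=H_{0,n}$ and obtain, uniformly,
\begin{equation}\label{Hshift}
H_{k,l}(y)=v_l-v_k+o(v_n)\ .
\end{equation}
Under (b) we apply it to $F_n:=D_{0,n}$, which is non-decreasing in $n$. Since $y\le y'\le T_{0,n}(y)=O(v_n)$, the identity $T_{0,l}(y)=T_{0,k}(y')$ becomes $y+v_l=y'+v_k+o(v_n)$. Thus (b) implies \eqref{shift}.

(ii) {\em Blocks.} Assume (a) or (b), with $F_n$ as above. Fix $t>0$ and $0<\delta<t/4$, and put $\kappa:=t/(t-2\delta)$. Mark an index $j\in\{1,\ldots,n\}$ if the integer part of $F_j(v_n)/(\delta v_n)$ exceeds that of $F_{j-1}(v_n)/(\delta v_n)$. For large $n$ at most $2/\delta$ indices are marked. Split $\{1,\ldots,n\}$ into the marked singletons and the maximal runs of unmarked indices. This gives at most $4/\delta+1$ blocks $\{k+1,\ldots,l\}$. For a singleton $D_{k,l}=H_{k,l}$. For a run $F_l(v_n)-F_k(v_n)<\delta v_n$, and hence $v_l-v_k\le\delta v_n+o(v_n)$.

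(iii) (a) $\Rightarrow$ (b). We have $D_{0,n}(tv_n)=\sum D_{k,l}(T_{l,n}(tv_n))$, summed over the blocks. By \eqref{expo} the arguments $y=T_{l,n}(tv_n)$ lie in $[tv_n,te^{2/t}v_n]$ for large $n$. For a run and large $n$, \eqref{comp} and \eqref{Hshift} give $1-y/y'\le H_{k,l}(y)/y\le2\delta/t$, that is, $y'/y\le\kappa$. Using \eqref{comp} and \eqref{Hshift} again,
\[ \kappa^{-1}(v_l-v_k)+o(v_n)\le D_{k,l}(y)\le\kappa(v_l-v_k)+o(v_n)\ . \]
This also holds for singletons. We sum over the boundedly many blocks, and let $n\to\infty$ and then $\delta\to0$. This gives (b).

(iv) (b) $\Rightarrow$ (a). Consider a run and large $n$. For $y=tv_n$, \eqref{shift} gives $y'/y\le1+2\delta/t\le\kappa$, so $H_{k,l}(tv_n)\ge\kappa^{-1}D_{k,l}(tv_n)$ by \eqref{comp}. For $y=(t-2\delta)v_n$ it gives $y'\le tv_n$, so
\[ H_{k,l}(tv_n)\le\frac{tv_n}{y'}H_{k,l}(y')\le\kappa D_{k,l}(y)\ . \]
By \eqref{shift}, therefore, $H_{k,l}(tv_n)$ lies between $\kappa^{-1}(v_l-v_k)+o(v_n)$ and $\kappa(v_l-v_k)+o(v_n)$. Again this also holds for singletons, and summation gives (a).
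\end{proof}

\section{Proof of the theorems}

Put $g_{k,n}:=g_{k+1}\circ\cdots\circ g_n$. Then $g_{k,n}(u)=\E_k[1-(1-u)^{Z_n}]$ and $\pi_{k,n}=g_{k,n}(1)$. In particular $\pi_{k-1,n}=g_k(\pi_{k,n})$, also for $n=\infty$.

\begin{proof}[Proof of Theorem 1]
After shifting the environment we may take $k=0$. For finite $l$ the moment formulas of Fearn \cite{Fe} and \cite[Lemma 4]{Ke} state that
\begin{equation}\label{Fearn}
\frac{\E[(Z_l^K)^2]}{\E[Z_l^K]^2}=1+\sum_{j=1}^l\frac{\rho_j^K}{\mu_{j-1}^K}=\frac1{\mu_l^K}+\sum_{j=1}^l\frac{\nu_j^K}{\mu_{j-1}^K}\ .
\end{equation}
We have $\Pp(Z_l>0)\ge\Pp(Z_l^K>0)\ge\E[Z_l^K]^2/\E[(Z_l^K)^2]$ by the Cauchy-Schwarz inequality. Taking $l=n$, or $l\to\infty$ if $n=\infty$, gives the lower bound.

For the upper bound we may assume $\pi_{0,n}>0$. Then all $\pi_{j,n}$ are positive, and we choose $K_j:=2\lfloor1/\pi_{j,n}\rfloor+1$ for $j\le n$. Lemma 1 gives
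\[ \frac1{\pi_{j-1,n}}\ge\frac1{m_j^K\pi_{j,n}}+\frac{\nu_j^K}4\ . \]
By iteration and \eqref{Fearn}, for every finite $l\le n$,
\[ \frac1{\pi_{0,n}}\ge\frac1{\mu_l^K\pi_{l,n}}+\frac14\sum_{j=1}^l\frac{\nu_j^K}{\mu_{j-1}^K}\ge\frac14\Big(1+\sum_{j=1}^l\frac{\rho_j^K}{\mu_{j-1}^K}\Big)\ . \]
Since $K$ does not depend on $l$, we obtain $1/\pi_{0,n}\ge R_{0,n}/4$.
\end{proof}

Now let the means be finite. For $r\ge1/\mu_k$ and $u=1/(\mu_kr)$ the definitions give
\begin{equation}\label{h}
r^\theta+h_{k,\theta}(r)=(\mu_{k-1}g_k(u))^{-\theta}=r^\theta(1-e_k(u))^{-\theta}\ ,
\end{equation}
while $h_{k,\theta}$ is constant on $(0,1/\mu_k]$. Hence the functions $d_k(y):=h_{k,\theta}(y^{1/\theta})$ satisfy the assumptions of Lemma 5. From now on $T_{k,l}$ refers to this choice, and $v_n:=x_n^\theta$. Iterating \eqref{h} we get, for $0<u\le1$,
\begin{equation}\label{iter}
(\mu_kg_{k,n}(u))^{-\theta}=T_{k,n}\big((\mu_nu)^{-\theta}\big)=(\mu_nu)^{-\theta}+\sum_{j=k+1}^n\frac{\varphi_{j,\theta}(1-g_{j,n}(u))}{\mu_{j-1}^\theta}\ .
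\end{equation}
For $\theta=1$ this is \cite[Lemma 5]{Ke}. The numbers $r_{k,n}:=1/(\mu_k\pi_{k,n})\ge1/\mu_k$ satisfy, for every $0<\theta\le1$,
\begin{equation}\label{rec}
r_{k-1,n}^\theta=r_{k,n}^\theta+h_{k,\theta}(r_{k,n})\ ,\qquad r_{n,n}=\frac1{\mu_n}\ .
\end{equation}
They are non-increasing in $k$ and non-decreasing in $n$. Also, by \eqref{h} and Lemma 2,
\begin{equation}\label{hlow}
h_{k,1}(r)\ge\tfrac14\E[\xi_k\wedge r]\quad\text{for }r\ge1/\mu_k\ .
\end{equation}

\paragraph{Lemma 6.} {\em Under \eqref{Ab} we have for $k\le n$ and $M\ge1$}
\[ \E_k[\mu_k\pi_{k,n}W_n\wedge M]\ge\pi_{k,n}(1+c'M^{-\beta})^{-1/\beta}\ . \]

\begin{proof}
Let $u:=\mu_k\pi_{k,n}/(M\mu_n)$. Markov's inequality shows that $u\le1$. By \eqref{almost}, the sum in \eqref{iter} with exponent $\beta$ is at most $c'$ times its value at $u=1$. Hence $(\mu_kg_{k,n}(u))^{-\beta}\le(M^\beta+c')(\mu_k\pi_{k,n})^{-\beta}$. Now use $g_{k,n}(u)\le\E_k[uZ_n\wedge1]$.
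\end{proof}

\begin{proof}[Proof of Theorem 2]
If $\sup_k1/\mu_k\le r<\infty$, then by \eqref{h} and Lemma 2 the series $\sum_kh_{k,\beta}(r)$ and $\sum_k\E[\xi_k\wedge1]$ converge or diverge together.

(i) $\Rightarrow$ (ii): With $r:=1/(1-q)$ we have $1/\mu_k\le r_{k,n}\le r_{0,n}\le r$. Lemma 3 and \eqref{rec} give $\sum_{k\le n}h_{k,\beta}(r)\le c'\sum_{k\le n}h_{k,\beta}(r_{k,n})\le c'r^\beta$ for all $n$.

(ii) $\Rightarrow$ (i): Take $r:=\sup_k1/\mu_k$ and $\theta=\beta$. Then $\pi_{0,n}^{-\beta}\le T_{0,n}(r^\beta)$, which is bounded in $n$ by \eqref{expo}.

(i) $\Rightarrow$ (iii): In Lemma 6 take $k=0$, and let $n\to\infty$ and then $M\to\infty$. This gives $\E[W]\ge1$, and equality holds by Fatou's lemma. With $M=1$ and $n\to\infty$ the lemma gives $\Pp_k(W>0)\ge\gamma\pi_{k,\infty}$, where $\gamma:=(1+c')^{-1/\beta}$. We conclude with the martingale used in \cite{DB,Ke}. By concavity,
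\begin{align*}
\Pp(W>0\mid Z_0,\ldots,Z_k)&=1-(1-\Pp_k(W>0))^{Z_k}\ge\gamma\big(1-(1-\pi_{k,\infty})^{Z_k}\big)\\
&=\gamma\,\Pp(Z_n>0\text{ for all }n\mid Z_0,\ldots,Z_k)\ .
\end{align*}
As $k\to\infty$, the two conditional probabilities converge a.s.\ to the indicators of their events. So $W>0$ a.s.\ on the event of survival.

The implication (iii) $\Rightarrow$ (i) is obvious.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $b_n:=\mu_nx_n$. For large $n$ the functions $p_n(z):=x_n\Pp(Z_n>zb_n)$ and $p(z):=\Pp(X_\theta>z)$ are non-increasing probability densities on $(0,\infty)$. Statement (i) is equivalent to weak convergence of the corresponding distributions, by Scheff\'e's lemma in one direction and by monotonicity of the densities in the other. By the continuity theorem for Laplace transforms, (i) is thus equivalent to
\begin{equation}\label{Lap}
x_n\,g_{0,n}(1-e^{-\lambda/b_n})\to(1+\lambda^{-\theta})^{-1/\theta}\quad\text{for all }\lambda>0\ .
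\end{equation}

Next, (i) implies $b_n\to\infty$. Indeed, $p_n$ is constant on $(0,1/b_n)$, whereas $\E[e^{-\lambda X_\theta}]\sim\lambda^{-\theta}/\theta$ as $\lambda\to\infty$ shows that $X_\theta>0$ a.s.\ and that $\Pp(X_\theta<\eps)>0$ for all $\eps>0$.

So we may assume $b_n\to\infty$. Since $g_{0,n}(u)$ is increasing and $g_{0,n}(u)/u$ is non-increasing, we may replace $1-e^{-\lambda/b_n}$ by $\lambda/b_n$ in \eqref{Lap}. By \eqref{iter} the statement becomes $T_{0,n}(\lambda^{-\theta}v_n)\sim(1+\lambda^{-\theta})v_n$ for all $\lambda>0$. By Lemma 5 this is equivalent to \eqref{L}.
\end{proof}

The following lemma collects the consequences of \eqref{L} needed for Theorem 4.

\paragraph{Lemma 7.} {\em Let a norming sequence satisfy \eqref{L} and $\mu_nx_n\to\infty$. Then
\begin{enumerate}
\item[\em(i)] $\max_{k\le n}x_k\sim x_n$ and $\min_{k\le n}\mu_kx_n\to\infty$,
\item[\em(ii)] $r_{k,n}^\theta\le v_n-v_k+o(v_n)$ uniformly in $k\le n$,
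\item[\em(iii)] \eqref{J} holds if $x_n\sim x_{n-1}$,
\item[\em(iv)] \eqref{G} holds if the BPVE is weakly regular.
\end{enumerate}}

\begin{proof}
(i) The first claim follows from Lemma 4. It gives $\mu_kx_n\ge\mu_kx_k/2$ for all $k\le n$ and large $n$. This settles large $k$, and for bounded $k$ we use $x_n\to\infty$.

(ii) For any $a>0$ and large $n$ we have $\mu_n^{-\theta}\le av_n$. So $r_{k,n}^\theta\le T_{k,n}(av_n)=av_n+v_n-v_k+o(v_n)$ by \eqref{shift}.

(iii) Condition \eqref{J} says that $r_{n-1,n}^\theta=v_n-v_{n-1}+o(v_n)$. If $x_n\sim x_{n-1}$, this follows from (ii).

(iv) Let $n$ be large, $k<n$ and $x_k\le(1-\eps)x_n$. Put $w_j:=h_{j,\theta}(x_n)/v_n$. Then $w_j\le2$, and $\sum_{j=k+1}^nw_j\ge1-(1-\eps)^\theta+o(1)$ by \eqref{Hshift}. By (i) we may apply \eqref{h} at $r=x_n$ with both exponents $\theta$ and $\beta$. This gives
\[ \frac{h_{j,\beta}(x_n)}{x_n^\beta}=(1+w_j)^{\beta/\theta}-1\ge\beta\log(1+w_j)\ge\frac{\beta w_j}3\ . \]
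Either $r_{k,n}>x_n$, or $r_{j,n}\le x_n$ for all $k\le j\le n$. In the second case \eqref{rec} and Lemma 3 yield
\[ r_{k,n}^\beta\ge\frac1{c'}\sum_{j=k+1}^nh_{j,\beta}(x_n)\ge\frac\beta{3c'}\big(1-(1-\eps)^\theta+o(1)\big)x_n^\beta\ . \]
Since $R_{k,n}\ge\mu_kr_{k,n}$ by Theorem 1, \eqref{G} follows.
\end{proof}

\begin{proof}[Proof of Theorem 4]
(i) $\Rightarrow$ (ii): Let $(x_n)$ be any norming sequence with $x_n\sim1/\pi_{0,n}$. Then $\mu_nx_n\sim\E[Z_n\mid Z_n>0]$, so statement (i) of Theorem 3 holds. Hence $\mu_nx_n\to\infty$ and \eqref{L} holds. For $a>0$ we get from \eqref{shift} and $r_{k,n}^\theta\le r_{0,n}^\theta\sim v_n$ that
\[ r_{0,n}^\theta=T_{0,k}(r_{k,n}^\theta)\le T_{0,k}(r_{k,n}^\theta+av_n)=r_{k,n}^\theta+av_n+v_k+o(v_n)\ . \]
Together with Lemma 7 (ii) this shows that $r_{k,n}^\theta=v_n-v_k+o(v_n)$ uniformly in $k\le n$. The case $k=n-1$ is \eqref{J}, and \eqref{G} follows from $R_{k,n}\ge\mu_kr_{k,n}$.

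(ii) $\Rightarrow$ (i): By Theorem 3 it suffices to show that $\pi_{0,n}\sim1/x_n$, that is, $r_{0,n}^\theta\sim v_n$. Lemma 7 (ii) gives the upper bound. For the lower bound fix $0<\eps<1$, and let $k$ be the largest index below $n$ with $x_k\le(1-\eps)x_n$. Then $k\to\infty$ as $n\to\infty$, and $x_{k+1}>(1-\eps)x_n$. By \eqref{G} and the upper bound in Theorem 1,
\[ (\gamma/4)^\theta v_n\le r_{k,n}^\theta\le r_{0,n}^\theta\le2v_n \]
for large $n$. So \eqref{shift} applies to $y=r_{k,n}^\theta$. Using also \eqref{J} and Lemma 7 (i), we obtain
\begin{align*}
r_{0,n}^\theta=r_{k,n}^\theta+v_k+o(v_n)&\ge r_{k,k+1}^\theta+v_k+o(v_n)\\
&=v_{k+1}+o(v_n)\ge(1-\eps)^\theta v_n+o(v_n)\ .
\end{align*}
Now let $\eps\to0$.

The two parts also identify the admissible norming sequences. The claims on omitting \eqref{J} and \eqref{G} are contained in Lemma 7.

Clearly (i) implies (iii). Assume weak regularity and (iii), and let $V_n:=\pi_{0,n}W_n=Z_n/\E[Z_n\mid Z_n>0]$. Given $Z_n>0$, these variables have mean 1. They are uniformly integrable, because by Lemma 6
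\[ \E[(V_n-M)^+\mid Z_n>0]\le1-(1+c'M^{-\beta})^{-1/\beta}\ . \]
Let $\alpha\in[0,\infty]$ be a limit point of $b_n/\E[Z_n\mid Z_n>0]$. Along the corresponding subsequence, $V_n$ given $Z_n>0$ converges in distribution to $\alpha X_\theta$. Tightness excludes $\alpha=\infty$, and uniform integrability gives $\alpha=1$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition 1]
Put $F_n(y):=\frac12\sum_{k\le n}\E[\xi_k\wedge y]$ and $G_n(t):=F_n(tx_n)/x_n$. Then $F_n\in\mathcal C$, the function $G_n$ is non-decreasing with $G_n(t)\le G_n(1)\max(1,t)$, and \eqref{Lp} says that $G_n\to1$ pointwise.

(i) We first show that each side of the asserted equivalence implies
\begin{equation}\label{negl}
x_n\sim x_{n-1}\ ,\quad\min_{k\le n}\mu_kx_n\to\infty\ ,\quad\max_{k\le n}\E[\xi_k\wedge x_n]=o(x_n)\ .
\end{equation}
In both cases the second property follows from Lemma 4 as in Lemma 7 (i). Under \eqref{Lp} we have $\E[\xi_k\wedge x_n]\le\eps x_n+2x_n(G_n(1)-G_n(\eps))$ for $0<\eps<1$, which gives the third property. Lemma 4 then yields $x_n-x_{n-1}=\frac12\E[\xi_n\wedge x_n]+o(x_n)=o(x_n)$. Under \eqref{L} and $x_n\sim x_{n-1}$, Lemma 4 gives $h_{k,1}(x_n)=x_k-x_{k-1}+o(x_n)=o(x_n)$ uniformly in $k\le n$, and the third property follows from \eqref{hlow}.

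(ii) Assume \eqref{negl}. Fix $\tau>0$, and put $r:=\tau x_n$ and $u_k:=1/(\mu_kr)$. Then $u_k\to0$ and, by Lemma 2, $e_k(u_k)\to0$, uniformly in $k\le n$. For $0\le w<1$ and $y\ge0$ we have $1-e^{-wy}\le1-(1-w)^y\le(1-e^{-wy})/(1-w)$. Thus \eqref{h} and \eqref{eint} give, uniformly in $k\le n$,
\[ h_{k,1}(r)=(1+o(1))\,r\int_0^1\E[1-e^{-v\xi_k/r}]\,dv\ . \]
The function $\omega(t):=2\int_0^1v^2e^{-tv}\,dv$ is a positive probability density on $(0,\infty)$ with mean 2, and $\int_0^1(1-e^{-av})\,dv=\frac12\int_0^\infty(a\wedge t)\,\omega(t)\,dt$ for $a\ge0$. Therefore
\begin{equation}\label{smooth}
\frac1{x_n}\sum_{k=1}^nh_{k,1}(\tau x_n)=(1+o(1))\int_0^\infty G_n(\tau t)\,\omega(t)\,dt\ .
\end{equation}
So \eqref{Lp} implies \eqref{L} by dominated convergence.

Conversely, let the integral in \eqref{smooth} tend to 1 for every $\tau$. Then $G_n(1)$ is bounded. For $0<a<b$, monotonicity gives
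\[ \big(G_n(b)-G_n(a)\big)\int_{a/2}^a\omega(t)\,dt\le\int_0^\infty\big(G_n(2bt/a)-G_n(t)\big)\,\omega(t)\,dt\to0\ . \]
Hence $G_n(t)-G_n(1)\to0$ for all $t$. Dominated convergence now shows that $G_n(1)\to1$, and \eqref{Lp} follows.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Let $\theta=1$ and $x_n:=S_n/2$. Since $\sum_{k\le n}\E[\xi_k]=2x_n$ and
\[ \E[(\xi_k-z)^+]\le\E[\xi_k;\xi_k>z]\le2\E[(\xi_k-z/2)^+]\ , \]
condition \eqref{Lp} is equivalent to $\Lambda_n(\eps S_n)\to0$ for all $\eps>0$. So (i) follows from Proposition 1 and Theorem 4.

Under the assumption of (ii), \eqref{Lp} holds as well, and it remains to verify \eqref{G}. Fix $0<\eps<1$. Let $n$ be large, $k<n$ and $x_k\le(1-\eps)x_n$, and put
\[ \ell:=\frac{\eps x_n}{8\log(\mu_nx_n)}\ ,\qquad w_j:=\tfrac14\E[\xi_j\wedge\ell]\le\ell\ . \]
By assumption $\Lambda_n(\ell)\to0$, and hence
\[ \sum_{j=k+1}^nw_j\ge\tfrac14\big(S_n-S_k-S_n\Lambda_n(\ell)\big)\ge\frac{\eps x_n}2+o(x_n)\ . \]
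By \eqref{rec} and \eqref{hlow} we have $r_{j-1,n}\ge r_{j,n}+w_j\,(1\wedge(r_{j,n}/\ell))$. If $r_{j,n}\ge\ell$, this gives $r_{j-1,n}-r_{j,n}\ge w_j$. Otherwise it gives $\log(r_{j-1,n}/r_{j,n})\ge\log(1+w_j/\ell)\ge w_j/(2\ell)$. In both cases the function $r+2\ell\log r$ increases by at least $w_j$ from $r_{j,n}$ to $r_{j-1,n}$. Summing over $j$ and using $r_{n,n}=1/\mu_n$, we obtain
\[ r_{k,n}+2\ell\log(\mu_nr_{k,n})\ge\frac{\eps x_n}2+o(x_n)\ . \]
Thus either $r_{k,n}>x_n$, or $r_{k,n}\ge\eps x_n/4+o(x_n)$ by the choice of $\ell$. The error terms are uniform in $k$. Since $R_{k,n}\ge\mu_kr_{k,n}$, condition \eqref{G} holds, and Theorem 4 gives \eqref{KY}.
\end{proof}

\end{document}
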